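\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vb}{\mathbf{b}}\newcommand{\vc}{\mathbf{c}}\newcommand{\vd}{\mathbf{d}}
\newcommand{\vg}{\mathbf{g}}\newcommand{\vp}{\mathbf{p}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}\newcommand{\vA}{\mathbf{A}}
\newcommand{\vI}{\mathbf{I}}\newcommand{\vM}{\mathbf{M}}\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vxi}{\boldsymbol{\xi}}\newcommand{\vzero}{\mathbf{0}}\newcommand{\vone}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\sP}{\mathsf{P}}
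\DeclareMathOperator{\shrink}{shrink}\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Null}{Null}\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\prox}{prox}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Augmented $\ell_1$ Minimization with Global Linear Convergence\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies first-order methods for minimizing $\|\vx\|_1+\frac{1}{2\alpha}\|\vx\|_2^2$ subject to $\vA\vx=\vb$. Lai and Yin proved that the linearized Bregman algorithm converges globally and linearly on this problem. The best later bound known to us, which uses acceleration, is $O(\sqrt{\kappa(1+\alpha/\mu)}\log(1/\epsilon))$ iterations, where $\kappa$ is a condition number of $\vA$ and $\mu$ is the smallest nonzero magnitude in the solution. We give an algorithm with essentially the same cost per iteration whose error decays like $\exp(-\Omega(t/\sqrt{\kappa}))$ in $t$ iterations. This rate is independent of $\alpha$ and $\vb$, and it is optimal up to the constant in the exponent. The ratio $\alpha/\mu$ enters only through an additive, squared-logarithmic delay. No sparsity, rank, or nondegeneracy assumption is made. The same technique solves box-constrained linear programs in $O(\sqrt{\kappa}\log^2(1/\epsilon))$ iterations. Furthermore, we determine the worst-case complexity of the unmodified linearized Bregman algorithm: it is $\Theta(\kappa(\frac{\alpha}{\mu}\log(2s)+\log\frac1\epsilon))$ for small relative error $\epsilon$ and solutions with $s$ nonzero entries.
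\end{abstract}

\section{Introduction}
Finding a sparse solution of a linear system is a basic task in compressive sensing, imaging, and statistics. Its standard convex model is basis pursuit \cite{CDS},
\begin{equation}\label{BP}
\min_\vx\{\|\vx\|_1:\vA\vx=\vb\},\qquad \vA\in\RR^{m\times n}.
\end{equation}
Adding a quadratic term with a parameter $\alpha>0$ gives the augmented model
\begin{equation}\label{P}
\min_\vx\Big\{\|\vx\|_1+\frac{1}{2\alpha}\|\vx\|^2:\vA\vx=\vb\Big\},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm (for matrices, the spectral norm). The linearized Bregman algorithm (LBreg) \cite{YOGD,Yin} solves \eqref{P} by the iteration
\begin{equation}\label{LB}
\vx^{(k)}\gets\alpha\shrink(\vA^\top\vy^{(k)}),\qquad \vy^{(k+1)}\gets\vy^{(k)}+h(\vb-\vA\vx^{(k)}).
\end{equation}
Here $\shrink_\tau(t)=\sign(t)\max\{|t|-\tau,0\}$ acts on each component, and $\shrink=\shrink_1$.

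We first recall what is known about the speed of this algorithm. Let $\vx^*$ be the solution of \eqref{P}, let $s$ be the number of its nonzero entries, and let $\mu$ be the smallest of their magnitudes. Let $\sigma$ be the smallest positive singular value among all column submatrices of $\vA$, and put
$$\kappa:=\|\vA\|^2/\sigma^2,\qquad \rho:=1+2\alpha/\mu.$$
Lai and Yin \cite[Theorem 14]{LY} proved global linear convergence of LBreg for every consistent system with $\vb\ne\vzero$. With the best step size in their theorem, accuracy $\epsilon$ takes $O(\kappa^2\rho^2\log(1/\epsilon))$ iterations. Zhang and Yin \cite{ZY} improved this to $O(\kappa\rho\log(1/\epsilon))$, and to $O(\sqrt{\kappa\rho}\log(1/\epsilon))$ for a restarted accelerated variant. The error bound behind the randomized sparse Kaczmarz method \cite{SL} and its accelerated version \cite{TNL} contains the same factor $\rho$.

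This factor is unbounded even for a fixed matrix. Under the rule $\alpha\ge10\|\vx^*\|_\infty$ recommended in \cite{LY}, it is at least twenty times the dynamic range of $\vx^*$. A single tiny entry therefore spoils all of the rates above.

This paper removes $\rho$ from the rate. Our main result, Theorem \ref{thm:main}, gives an algorithm that reaches $\|\vx-\vx^*\|\le\epsilon$, for any $\epsilon<\mu$, within
\begin{equation}\label{intro1}
O\Big(\sqrt{\kappa}\,\Big[\log\frac{\mu}{\epsilon}+\log^2\Big(2+\frac{\alpha+\|\vb\|/\sigma}{\mu}\Big)\Big]\Big)
\end{equation}
steps. The assumptions are those of \cite{LY}, and the hidden constant is absolute. Like an LBreg iteration, a step uses one shrinkage and one product with each of $\vA$ and $\vA^\top$. The leading term of \eqref{intro1} is optimal among deterministic methods that access $\vA$ through such products (Theorem \ref{thm:opt}). The same algorithm also obeys the bound
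\begin{equation}\label{intro2}
O\Big(\sqrt{\kappa}\,\log^2\Big(2+\frac{\alpha\sqrt n+\|\vb\|/\sigma}{\epsilon}\Big)\Big)
\end{equation}
for every $\epsilon>0$, in which $\mu$ does not appear.

We also show that a change of algorithm is necessary. LBreg itself, started from zero, needs
\begin{equation}\label{intro3}
O\Big(\kappa\,\Big[\frac{\alpha}{\mu}\log(2s)+\log\frac{\|\vx^*\|}{\epsilon}\Big]\Big)
\end{equation}
iterations (Theorem \ref{thm:lb}), and this bound is attained, including the factor $\log(2s)$ (Theorem \ref{thm:tight}). Under a restricted isometry property (RIP), $\kappa$ in \eqref{intro3} can be replaced by $\|\vA\|^2$ (Theorem \ref{thm:rip}). The potential-function argument behind \eqref{intro3} is due to Osher, Ruan, Xiong, Yao, and Yin \cite{ORXYY}. They apply it to the iteration confined to the true support and use an irrepresentable condition to keep it there. What we add is the extension to all matrices and the matching lower bound.

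Our algorithm has several sources. Its inner loop is the primal-dual method of \cite{CP} with Halpern's anchoring, a combination studied for linear programs by Lu and Yang \cite{LuY}. Our perturbation bounds are Euclidean versions of the classical proximity arguments of \cite{Hof,Roc,HS}. Such arguments also underlie the exact algorithms of \cite{DNV,CLM}, which are not first-order methods. Separate scaling of primal and dual errors appears in double scaling for network flows \cite{AGOT} and in iterative refinement \cite{GSW}. The closest work in spirit is that of Cole, Hertrich, Tao, and V\'egh \cite{CHTV}. Their first-order method for linear programs has a complexity that is cubic in a condition measure of $\vA$ and cubic in a logarithm of the remaining data. Our new ingredient is a recursion that squares the accuracy of a solver, up to a constant, at four times its cost. For linear programs it gives a bound that is linear in the condition measure and quadratic in the logarithm (Theorem \ref{thm:lp}).

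\subsection{Organization}
Section \ref{sc:models} introduces the dual of \eqref{P} and a family of perturbed models. Section \ref{sc:eb} proves error bounds for them. Section \ref{sc:glc} presents the new algorithm, its convergence, and the optimality of its rate. Section \ref{sc:lb} gives the sharp analysis of LBreg. Sections \ref{sc:glc} and \ref{sc:lb} can be read in either order.

\section{Augmented and perturbed models}\label{sc:models}
This section fixes the notation. Throughout, $\vA\ne\vzero$. In problem \eqref{P} we assume $\vzero\ne\vb\in\Range(\vA)$, and we write $\cS:=\supp(\vx^*)$.

\textbf{Augmented $\ell_1$ model}: The Lagrange dual of \eqref{P} is the minimization of
$$f(\vy):=-\vb^\top\vy+\frac{\alpha}{2}\|\shrink(\vA^\top\vy)\|^2 .$$
The gradient $\nabla f(\vy)=\alpha\vA\shrink(\vA^\top\vy)-\vb$ has Lipschitz constant $L:=\alpha\|\vA\|^2$, and \eqref{LB} is gradient descent on $f$. The minimum value $f^*$ is attained exactly on $\cY^*:=\{\vy:\alpha\shrink(\vA^\top\vy)=\vx^*\}$; see \cite{Yin,LY}.

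\textbf{Perturbed models}: Let $\phi(\vx)=\sum_i\phi_i(x_i)$ be either the objective of \eqref{P} or the indicator function of a box. The box is needed only in subsection \ref{sc:lp}. For any $\vb$ and $\vc$, the optimal primal-dual pairs of $\min\{\phi(\vx)+\vc^\top\vx:\vA\vx=\vb\}$ form the set
$$\cZ(\vb,\vc):=\{(\vx,\vy):\vA\vx=\vb,\ \vA^\top\vy-\vc\in\partial\phi(\vx)\}.$$
This set is nonempty whenever the problem is feasible. Indeed, in the first case the objective is finite and strongly convex, and in the second case the problem is a bounded linear program.

We call a triple $(\vx,\vy,\vc)$ \emph{consistent} if $\vA^\top\vy-\vc\in\partial\phi(\vx)$, that is, if $(\vx,\vy)\in\cZ(\vA\vx,\vc)$. For the objective of \eqref{P}, this means $\vx=\alpha\shrink(\vA^\top\vy-\vc)$. In this case $\cZ(\vb,\vzero)=\{\vx^*\}\times\cY^*$, and
\begin{equation}\label{mono}
\langle\vp-\vp',\vx-\vx'\rangle\ge\alpha^{-1}\|\vx-\vx'\|^2\qquad\text{for }\vp\in\partial\phi(\vx),\ \vp'\in\partial\phi(\vx').
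\end{equation}

\textbf{Condition number}: Our $\sigma^2$ is the constant $\lambda_\vA$ of \cite{LY}, and our $\kappa$ is the reciprocal of the number called $\kappa$ there. If the columns of a submatrix $\vA_\cB$ are linearly independent, then
\begin{equation}\label{sig}
\|\vA_\cB\vw\|\ge\sigma\|\vw\|\ \text{ for all }\vw,\qquad \|\vA_\cB^\top\vy\|\ge\sigma\|\vy\|\ \text{ for all }\vy\in\Range(\vA_\cB).
\end{equation}

\section{Error Bounds}\label{sc:eb}
This section bounds the distance from a consistent triple to the primal and dual solutions. We begin with an example that explains why the two distances are treated separately.

\subsection{Motivating example}
Let $m=n=1$, $\vA=1$, and $\vb=\mu\ll\alpha$, so that $\kappa=1$. From $y^{(0)}=0$ and with $h=1/L$, LBreg produces $y^{(k)}=k\mu/\alpha$ and $x^{(k)}=0$ for all $k\le\alpha/\mu$. The primal solution is at distance $\mu$ and the dual solution is at distance about $1$, so the appropriate step size is about $1/\mu$ rather than $1/\alpha$. A general problem has many such scales, coupled through $\vA$. To pass from one scale to the next, we need to reduce one of the two distances without losing control of the other.

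\subsection{Exchange property}
Write $\vv'\sqsubseteq\vv$ if each $v_i'$ lies between $0$ and $v_i$. This relation is transitive, and it implies $\vv-\vv'\sqsubseteq\vv$. The first lemma is a Hoffman-type bound; compare \cite{Hof,Roc,DNV}.

\begin{lemma}\label{lm:sign}
Let $\vv\in\RR^n$.
\begin{enumerate}
\item[(a)] There is $\vv'\sqsubseteq\vv$ with $\vA\vv'=\vA\vv$ and $\|\vv'\|\le\|\vA\vv\|/\sigma$.
\item[(b)] If $\vv\in\vd+\Range(\vA^\top)$, there is $\vu$ with $\vA^\top\vu+\vd\sqsubseteq\vv$ and $\|\vu\|\le\|\vd\|/\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cV$ be a subspace of $\RR^n$, and let $\vv'$ have the least norm among the vectors of $\vv+\cV$ that satisfy $\vv'\sqsubseteq\vv$. Let $\cK$ be the cone of vectors $\vw$ with $\supp(\vw)\subseteq\supp(\vv')$ and $w_iv_i'\ge0$ for all $i$. If $\vzero\ne\vg\in\cV\cap\cK$, then $\vv'-t\vg$ contradicts the choice of $\vv'$ for small $t>0$. Hence the polyhedron $(\vv+\cV)\cap\cK$ is bounded, and $\vv'$ is a convex combination of its vertices. Every vertex $\vw$ has the property that
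\begin{equation}\label{vertex}
\text{no nonzero }\vg\in\cV\text{ satisfies }\supp(\vg)\subseteq\supp(\vw),
\end{equation}
since otherwise both $\vw\pm t\vg$ would lie in the polyhedron for small $t$.

For (a), take $\cV=\Null(\vA)$. By \eqref{vertex}, the columns indexed by $\supp(\vw)$ are independent. So $\sigma\|\vw\|\le\|\vA\vw\|=\|\vA\vv\|$, and this bound passes to the convex combination $\vv'$.

For (b), take $\cV=\Range(\vA^\top)$ and write $\vw=\vA^\top\vu_\vw+\vd$ with $\vu_\vw\in\Range(\vA)$. Let $\cJ=\{i:w_i=0\}$. By \eqref{vertex}, $\vA_\cJ^\top\vy=\vzero$ implies $\vA^\top\vy=\vzero$. Thus some $\cB\subseteq\cJ$ indexes a basis of $\Range(\vA)$. From $\vA_\cB^\top\vu_\vw=-\vd_\cB$ and \eqref{sig}, we get $\|\vu_\vw\|\le\|\vd\|/\sigma$. Let $\vu$ be the convex combination of the $\vu_\vw$ with the weights that produce $\vv'$.
\end{proof}

Next, we take the cost of one problem and the right-hand side of another. The mixed problem has a primal solution near that of the first and a dual solution near that of the second.

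\begin{lemma}[Exchange property]\label{lm:ex}
Let $(\vx,\vy)\in\cZ(\vb,\vc)$ and $(\vx',\vy')\in\cZ(\vb',\vc')$. There is $(\tilde\vx,\tilde\vy)\in\cZ(\vb',\vc)$ with
$$\|\tilde\vx-\vx\|\le\|\vb-\vb'\|/\sigma\quad\text{and}\quad\|\tilde\vy-\vy'\|\le\|\vc-\vc'\|/\sigma.$$
\end{lemma}
\begin{proof}
Since $\vx'$ is feasible for the mixed problem, we can pick $(\hat\vx,\hat\vy)\in\cZ(\vb',\vc)$. Put $\vp=\vA^\top\vy-\vc$, $\vp'=\vA^\top\vy'-\vc'$, and $\hat\vp=\vA^\top\hat\vy-\vc$. We first move $\hat\vx$ and then $\hat\vy$.

Part 1. Apply Lemma \ref{lm:sign}(a) to $\vv=\hat\vx-\vx$, and let $\tilde\vx=\vx+\vv'$. Then $\vA\tilde\vx=\vb'$, the first bound holds, and $\tilde x_i$ lies between $x_i$ and $\hat x_i$. Monotonicity of $\partial\phi_i$ gives $(\hat p_i-p_i)(\hat x_i-x_i)\ge0$, and therefore $(\hat p_i-p_i)(\hat x_i-\tilde x_i)\ge0$. The latter terms sum to $\langle\hat\vy-\vy,\vA(\hat\vx-\tilde\vx)\rangle=0$. So for each $i$, either $\tilde x_i=\hat x_i$ or $\hat p_i=p_i$. In the second case, the interval $\{t:\hat p_i\in\partial\phi_i(t)\}$ contains $x_i$ and $\hat x_i$, and hence $\tilde x_i$. In both cases $\hat p_i\in\partial\phi_i(\tilde x_i)$.

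Part 2. Apply Lemma \ref{lm:sign}(b) to $\vv=\hat\vp-\vp'$ and $\vd=\vc'-\vc$. Let $\tilde\vy=\vy'+\vu$ and $\tilde\vp=\vA^\top\tilde\vy-\vc=\vp'+\vA^\top\vu+\vd$. The second bound holds, and $\tilde p_i$ lies between $p_i'$ and $\hat p_i$. By Part 1 and monotonicity, $(\hat p_i-p_i')(\tilde x_i-x_i')\ge0$, and therefore $(\hat p_i-\tilde p_i)(\tilde x_i-x_i')\ge0$. The latter terms sum to $\langle\hat\vy-\tilde\vy,\vA(\tilde\vx-\vx')\rangle=0$. So for each $i$, either $\tilde p_i=\hat p_i$ or $\tilde x_i=x_i'$. In the second case, the interval $\partial\phi_i(\tilde x_i)$ contains $p_i'$ and $\hat p_i$, and hence $\tilde p_i$. Thus $\tilde\vp\in\partial\phi(\tilde\vx)$.
\end{proof}

\subsection{Bounds for the augmented model}
For problem \eqref{P}, we measure the error of a consistent triple by the computable quantity
$$E(\vx,\vc):=\|\vA\vx-\vb\|/\sigma+\alpha\|\vc\|.$$

\begin{lemma}[Primal and dual error bounds]\label{lm:eb}
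Let $(\vx,\vy,\vc)$ be consistent for the objective of \eqref{P}. Let $e=\|\vx-\vx^*\|$, and let $\cM=\{i\in\cS:x_ix_i^*\le0\}$ be the set of missed signs. Then
\begin{align}
\mu\sqrt{|\cM|}\le\|\vx^*_\cM\|\le e&\le E(\vx,\vc),\label{ebx}\\
\sigma\dist(\vy,\cY^*)&\le\|\vc\|+e/\alpha+2\sqrt{|\cM|}.\label{eby}
\end{align}
\end{lemma}
\begin{proof}
The first two inequalities hold because $\mu\le|x_i^*|\le|x_i-x_i^*|$ on $\cM$. Fix $\vy^*\in\cY^*$. Lemma \ref{lm:ex}, applied to $(\vx,\vy)\in\cZ(\vA\vx,\vc)$ and $(\vx^*,\vy^*)\in\cZ(\vb,\vzero)$, gives $(\tilde\vx,\tilde\vy)\in\cZ(\vb,\vc)$ with $\|\tilde\vx-\vx\|\le\|\vA\vx-\vb\|/\sigma$. By \eqref{mono} and $\vA\tilde\vx=\vA\vx^*$,
$$\alpha^{-1}\|\tilde\vx-\vx^*\|^2\le\langle\vA^\top(\tilde\vy-\vy^*)-\vc,\tilde\vx-\vx^*\rangle\le\|\vc\|\,\|\tilde\vx-\vx^*\|.$$
The triangle inequality now gives $e\le E(\vx,\vc)$.

Write $\vA^\top\vy-\vc=\vxi+\vx/\alpha$ with $\vxi\in\partial\|\vx\|_1$. Let $\xi_i^*=\sign(x_i^*)$ on $\cS$ and $\xi_i^*=\xi_i$ elsewhere. Then $\vxi^*\in\partial\|\vx^*\|_1$, and $\vxi-\vxi^*$ is supported on $\cM$ with entries in $[-2,2]$. Hence $(\vx^*,\vy)\in\cZ(\vb,\vc')$ for $\vc'=\vc+(\vx-\vx^*)/\alpha+\vxi-\vxi^*$. Lemma \ref{lm:ex}, applied to $(\vx^*,\vy^*)\in\cZ(\vb,\vzero)$ and this pair, gives a point of $\cY^*$ within $\|\vc'\|/\sigma$ of $\vy$. This proves \eqref{eby}.
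\end{proof}

\begin{remark}
The bound $e\le E(\vx,\vc)$ does not involve $\mu$. The dynamic range acts only through the last term of \eqref{eby}, which vanishes once $e<\mu$. The restricted strong convexity constant of \cite{LY} merges the two effects into one number.
\end{remark}

\section{Global Linear Convergence}\label{sc:glc}
This section constructs the new algorithm. Its elementary \emph{step} is the primal-dual map $T:(\vx,\vy)\mapsto(\vx^+,\vy^+)$ of \cite{CP}, with step sizes $\tau,h>0$:
\begin{subequations}\label{step}
\begin{align}
\vx^+&\gets\prox_{\tau\phi}\big(\vx+\tau(\vA^\top\vy-\vc)\big),\label{stepx}\\
\vy^+&\gets\vy+h\big(\vb-\vA(2\vx^+-\vx)\big).
\end{align}
\end{subequations}
For the objective of \eqref{P}, $\prox_{\tau\phi}=\frac{\alpha}{\alpha+\tau}\shrink_\tau$. Thus \eqref{stepx} with $\vc=\vzero$ tends to the primal update of LBreg as $\tau\to\infty$. By the optimality condition of the proximal map,
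\begin{equation}\label{cplus}
\vp^+:=(\vx-\vx^+)/\tau+\vA^\top\vy-\vc\in\partial\phi(\vx^+).
\end{equation}
So each step yields a consistent triple $(\vx^+,\vy^+,\vc^+)$, where $\vc^+:=\vA^\top\vy^+-\vp^+$.

\subsection{Preliminary}
We build solvers of increasing accuracy out of \eqref{step}. Both choices of $\phi$ are allowed in this subsection.

\begin{definition}\label{def:solver}
A \emph{solver} $\sP(\vb,\vc;\vx,\vy;R,D)$ takes data $(\vb,\vc)$, a starting point $(\vx,\vy)$, and radii $R,D>0$, and always returns a consistent triple $(\vx^+,\vy^+,\vc^+)$. Its input is \emph{valid} if some $(\hat\vx,\hat\vy)\in\cZ(\vb,\vc)$ satisfies $\|\vx-\hat\vx\|\le R$ and $\|\vy-\hat\vy\|\le D$. The solver has \emph{accuracy} $(\eta,\theta)$ if, for every valid input,
$$\|\vA\vx^+-\vb\|\le\eta\sigma R\quad\text{and}\quad\|\vc^+-\vc\|\le\theta\sigma D.$$
\end{definition}

Let $N:=\lceil250\sqrt\kappa\,\rceil$. The base solver $\sP_0$ sets $\tau=R/(2\|\vA\|D)$, $h=D/(2\|\vA\|R)$, and $\vz^0=(\vx,\vy)$. It runs
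\begin{equation}\label{halpern}
\vz^{k+1}\gets\frac{1}{k+2}\vz^0+\frac{k+1}{k+2}T\vz^k,\qquad k=0,\ldots,N-2,
\end{equation}
and returns the triple produced by one more step from $\vz^{N-1}$. It takes $N$ steps. We use the following theorem of Lieder \cite[Theorem 2.1]{Lie}: if $T$ is a nonexpansive map of a Hilbert space with a fixed point $\hat\vz$, then the iterates \eqref{halpern} satisfy $\|\vz^k-T\vz^k\|\le2\|\vz^0-\hat\vz\|/(k+1)$ in the norm of that space.

\begin{lemma}\label{lm:base}
The solver $\sP_0$ has accuracy $(1/36,1/36)$.
\end{lemma}
\begin{proof}
The argument is standard; see \cite{HY,LuY}. With $\vz=(\vx,\vy)$, equations \eqref{step} and \eqref{cplus} give
\begin{equation}\label{res}
\vM(\vz-T\vz)=\begin{bmatrix}\vp^++\vc-\vA^\top\vy^+\\ \vA\vx^+-\vb\end{bmatrix}=\begin{bmatrix}\vc-\vc^+\\ \vA\vx^+-\vb\end{bmatrix},\qquad \vM:=\begin{bmatrix}\vI/\tau&\vA^\top\\ \vA&\vI/h\end{bmatrix}.
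\end{equation}
Since $\tau h\|\vA\|^2=1/4$, the matrix $\vM$ is positive definite and defines an inner product. For two points $\vz_1,\vz_2$, the terms involving $\vA$ cancel and we get
$$\langle(\vz_1-T\vz_1)-(\vz_2-T\vz_2),T\vz_1-T\vz_2\rangle_\vM=\langle\vp_1^+-\vp_2^+,\vx_1^+-\vx_2^+\rangle\ge0.$$
Hence $T$ is nonexpansive in $\|\cdot\|_\vM$. For a valid input, $\hat\vz=(\hat\vx,\hat\vy)$ is a fixed point of $T$, and
$$\|\vz^0-\hat\vz\|_\vM^2\le R^2/\tau+D^2/h+2\|\vA\|RD=6\|\vA\|RD.$$
So $\vw=\vz^{N-1}-T\vz^{N-1}$ satisfies $\|\vw\|_\vM\le2\sqrt{6\|\vA\|RD}/N$. By the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle_\vM$, the two blocks of $\vM\vw$ have norms at most $\|\vw\|_\vM/\sqrt\tau$ and $\|\vw\|_\vM/\sqrt h$. Therefore \eqref{res} gives
$$\|\vc^+-\vc\|\le4\sqrt3\,\|\vA\|D/N,\qquad\|\vA\vx^+-\vb\|\le4\sqrt3\,\|\vA\|R/N.$$
Finally, $\|\vA\|=\sigma\sqrt\kappa$ and $4\sqrt3/250<1/36$.
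\end{proof}

One cannot simply restart $\sP_0$ with both radii reduced. As the motivating example shows, small residuals do not place the output near an optimal pair. The exchange property does allow us to reduce \emph{one} radius, provided that we accept the error made in the other part of the data.

\begin{lemma}[Squaring the accuracy]\label{lm:sq}
Let $\sP$ have accuracy $(\eta,\theta)$ with $\eta,\theta\in(0,1]$, and let $(\vx_1,\vy_1,\vc_1)=\sP(\vb,\vc;\vx,\vy;R,D)$. Define two new solvers, each of which follows this call by a second one.
\begin{enumerate}
\item[(a)] The solver that returns $\sP(\vA\vx_1,\vc;\vx,\vy_1;2R,\theta D)$ has accuracy $(3\eta,\theta^2)$.
\item[(b)] The solver that returns $\sP(\vb,\vc_1;\vx_1,\vy;\eta R,2D)$ has accuracy $(\eta^2,3\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the first input be valid, with $(\hat\vx,\hat\vy)\in\cZ(\vb,\vc)$ as in Definition \ref{def:solver}. Then $(\vx_1,\vy_1)\in\cZ(\vA\vx_1,\vc_1)$, $\|\vA\vx_1-\vb\|\le\eta\sigma R$, and $\|\vc_1-\vc\|\le\theta\sigma D$. Denote the second output by $(\vx_2,\vy_2,\vc_2)$.

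(a) Lemma \ref{lm:ex} gives $(\tilde\vx,\tilde\vy)\in\cZ(\vA\vx_1,\vc)$ with $\|\tilde\vx-\hat\vx\|\le\eta R$ and $\|\tilde\vy-\vy_1\|\le\theta D$. Since $\|\tilde\vx-\vx\|\le2R$, the second input is valid. Hence $\|\vc_2-\vc\|\le\theta^2\sigma D$ and $\|\vA\vx_2-\vA\vx_1\|\le2\eta\sigma R$, so $\|\vA\vx_2-\vb\|\le3\eta\sigma R$.

(b) Lemma \ref{lm:ex}, with the two pairs in the opposite order, gives $(\tilde\vx,\tilde\vy)\in\cZ(\vb,\vc_1)$ with $\|\tilde\vx-\vx_1\|\le\eta R$ and $\|\tilde\vy-\hat\vy\|\le\theta D$. Since $\|\tilde\vy-\vy\|\le2D$, the second input is valid. Hence $\|\vA\vx_2-\vb\|\le\eta^2\sigma R$ and $\|\vc_2-\vc_1\|\le2\theta\sigma D$, so $\|\vc_2-\vc\|\le3\theta\sigma D$.
\end{proof}

\begin{lemma}\label{lm:rec}
Let $w_j:=2^{2^j}$ and $\eta_j:=1/(9w_j^2)$. For every $j\ge0$ there is a solver $\sP_j$ that has accuracy $(\eta_j,\eta_j)$ and takes $4^jN$ steps.
\end{lemma}
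\begin{proof}
The case $j=0$ is Lemma \ref{lm:base}. Lemma \ref{lm:sq}(a) turns $\sP_j$ into a solver of accuracy $(3\eta_j,\eta_j^2)$. Applying Lemma \ref{lm:sq}(b) to that solver defines $\sP_{j+1}$. It calls $\sP_j$ four times and has accuracy $(9\eta_j^2,3\eta_j^2)$, where $9\eta_j^2=\eta_{j+1}$.
\end{proof}

\subsection{Convergence at the optimal rate}
We return to problem \eqref{P}. Lemma \ref{lm:eb} supplies the primal radius. The dual radius depends on the unknown set $\cM$, so the algorithm searches for it.

\medskip\noindent\textbf{Rescaled primal-dual algorithm (RPD).} Start from the consistent triple $(\vx,\vy,\vc)=(\vzero,\vzero,\vzero)$, and repeat the following \emph{phase} as long as $E:=E(\vx,\vc)>0$.
\begin{enumerate}
\item For $j=0,1,2,\ldots$, compute
\begin{equation}\label{trial}
(\vx^+,\vy^+,\vc^+)\gets\sP_j\Big(\vb,\vzero;\ \vx,\vy;\ E,\ \frac{2w_jE}{\alpha\sigma}\Big),
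\end{equation}
stopping at the first $j$ for which $E(\vx^+,\vc^+)\le E/w_j$.
\item Set $(\vx,\vy,\vc)\gets(\vx^+,\vy^+,\vc^+)$.
\end{enumerate}
The algorithm does not use $\mu$, $s$, or a target accuracy. Besides its $N$ steps, each call of $\sP_0$ needs two matrix-vector products to form $\vc^+$ and $\vA\vx^+$.

\begin{theorem}[Global linear convergence]\label{thm:main}
Let $\vA\ne\vzero$, $\vzero\ne\vb\in\Range(\vA)$, and $\alpha>0$. Let $E_0:=\|\vb\|/\sigma$ and $0<\epsilon<E_0$, and put
$$\bar\epsilon:=\max\{\mu,\epsilon\},\qquad\ell:=\log_2\big(2+\alpha\min\{1/\mu,\sqrt s/\epsilon\}\big).$$
RPD reaches $E(\vx,\vc)\le\epsilon$, and thus $\|\vx-\vx^*\|\le\epsilon$, within
\begin{equation}\label{count}
N\Big(\Big\lceil\log_2\frac{\bar\epsilon}{\epsilon}\Big\rceil+\frac83\,\ell\Big(\log_2\frac{E_0}{\bar\epsilon}+2\ell\Big)\Big)
\end{equation}
steps, where $N=\lceil250\sqrt\kappa\,\rceil$. In particular, let $\ell_0:=\log_2(2+\alpha/\mu)$ and $t_0:=N+\frac83N\ell_0(\log_2(E_0/\mu)+2\ell_0)$. After any number $t>t_0$ of steps, the current triple satisfies
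\begin{equation}\label{rate}
\|\vx-\vx^*\|\le\mu\,2^{-(t-t_0)/N},\qquad\dist(\vy,\cY^*)\le\frac{2\mu}{\alpha\sigma}\,2^{-(t-t_0)/N}.
\end{equation}
\end{theorem}
\begin{proof}
The proof has three parts. The first gives a condition under which a trial \eqref{trial} is accepted. The other two count the steps taken before and after $E$ falls below $\mu$. Note that \eqref{ebx}, applied to the initial triple, gives $\mu\le\|\vx^*\|\le E_0$.

Part 1. At the start of a phase, Lemma \ref{lm:eb} and $\|\vc\|\le E/\alpha$ give
\begin{equation}\label{start}
\|\vx-\vx^*\|\le E,\qquad\dist(\vy,\cY^*)\le\frac{2E}{\alpha\sigma}\,W,\qquad W:=1+\frac{\alpha\sqrt{|\cM|}}{E}.
\end{equation}
If $w_j\ge W$, the input of \eqref{trial} is valid. Lemma \ref{lm:rec} then gives
$$E(\vx^+,\vc^+)\le\eta_jE+2\eta_jw_jE\le E/(3w_j),$$
so the trial is accepted. A phase that ends at level $j$, whether or not its input was valid, lowers $\log_2E$ by at least $2^j$. It takes $(1+4+\cdots+4^j)N\le\frac43\,4^jN$ steps.

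Part 2. Consider the phases that start with $E>\epsilon$ and $E\ge\mu$. By \eqref{ebx}, $\sqrt{|\cM|}\le\min\{E/\mu,\sqrt s\}$, so $W\le2^\ell$. Each such phase therefore ends no later than the first level with $2^j\ge\ell$. Since $\ell>1$, its final level satisfies $2^j<2\ell$. Let $j_1,\ldots,j_r$ be the final levels of these phases. The last of them starts with $E\ge\bar\epsilon$, so $\sum_{i<r}2^{j_i}\le\log_2(E_0/\bar\epsilon)$. Their total number of steps is at most
$$\frac43N\sum_{i\le r}4^{j_i}\le\frac83N\ell\sum_{i\le r}2^{j_i}\le\frac83N\ell\Big(\log_2\frac{E_0}{\bar\epsilon}+2\ell\Big).$$

Part 3. If a phase starts with $\epsilon<E<\mu$, then $\cM=\emptyset$ by \eqref{ebx}, and $W=1$. The phase ends at level $0$, takes $N$ steps, and at least halves $E$. There are at most $\lceil\log_2(\bar\epsilon/\epsilon)\rceil$ such phases. This proves \eqref{count}.

For $t>t_0$, take $\epsilon=\mu2^{-(t-t_0)/N}<\mu$. Since $\ell\le\ell_0$, the number \eqref{count} is at most $t$. So the current triple has $E\le\epsilon$ and $\cM=\emptyset$, and Lemma \ref{lm:eb} gives \eqref{rate}.
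\end{proof}

\begin{remark}
The two terms of the minimum in $\ell$ give \eqref{intro1} and \eqref{intro2}. RPD needs to know $\sigma$, much as the restarted method of \cite{ZY} needs its restricted strong convexity constant. The proofs use only \eqref{sig}, so any positive lower bound on $\sigma$ can be substituted, with $\kappa$ enlarged accordingly. We count steps in exact arithmetic, have not optimized the constants, and make no claim about practical speed. Lemma \ref{lm:ex} relies on separability, so the analysis does not cover the nuclear norm.
\end{remark}

Next, we show that the rate in \eqref{rate} is the best possible. The proof is Nemirovsky's adversary argument \cite{Nem}, with a shift that keeps the dynamic range bounded.

\begin{theorem}[Optimality of the rate]\label{thm:opt}
Let $\alpha>0$, $0<q<1$, and $m=n\ge2t+4$. Consider a deterministic algorithm that is given $\vb$ and accesses $\vA$ through $t$ products with $\vA$ or $\vA^\top$. There is an instance of \eqref{P} with $1-q\le\sigma\le\|\vA\|\le1+q$ and $\vx^*\in[1,3]^n$ on which its output satisfies $\|\vx-\vx^*\|\ge\sqrt{1-q^2}\,q^{2t+3}$.
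\end{theorem}
\begin{proof}
For orthonormal bases $\{\vu_i\}$ and $\{\vv_i\}$ with $\vv_1=\vone/\sqrt n$, define $\vA\vv_i=\vu_i-q\vu_{i+1}$. Then $\vA^\top\vu_i=\vv_i-q\vv_{i-1}$, where $\vu_{n+1}=\vv_0=\vzero$. The singular values of $\vA$ and of its column submatrices lie in $[1-q,1+q]$. For $\vb=\sqrt{1-q^2}\,\vu_1+2\sqrt n(\vu_1-q\vu_2)$, the only feasible point is
$$\vx^*=2\cdot\vone+\sqrt{1-q^2}\sum_{i=1}^nq^{i-1}\vv_i .$$
The second term has norm at most $1$, so $\vx^*\in[1,3]^n$.

We choose the bases while the algorithm runs. Fix the first two vectors of each, which determines $\vb$. Suppose that after $k$ products the first $2k+2$ vectors of each are fixed. Choose $\vu_{2k+3}$ and $\vv_{2k+3}$ so that the next query vector lies in the span of the first $2k+3$ vectors of each basis, and choose $\vu_{2k+4}$ and $\vv_{2k+4}$ freely. This determines the answer to the query. After $t$ products, choose $\vv_{2t+3}$ so that the output $\vx$ lies in the span of $\vv_1,\ldots,\vv_{2t+3}$, and complete the bases. Then $\langle\vx^*-\vx,\vv_{2t+4}\rangle=\sqrt{1-q^2}\,q^{2t+3}$.
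\end{proof}

\begin{remark}
Given $\kappa\ge4$, take $q=(\sqrt\kappa-1)/(\sqrt\kappa+1)$, $\alpha=30$, and $n=2t+4$. These instances have condition number at most $\kappa$, and $t_0=O(\sqrt\kappa\log(\kappa t))=o(t)$. As $t\to\infty$, the upper bound \eqref{rate} and the lower bound are both $\exp(-\Theta(t/\sqrt\kappa))$. We do not know whether the squared logarithm in the delay is necessary.
\end{remark}

\subsection{Extension to linear programs}\label{sc:lp}
Lemma \ref{lm:rec} does not use strong convexity, so it also applies when $\phi$ is the indicator function of a box.

\begin{theorem}[Linear programs]\label{thm:lp}
Suppose that $\min\{\vc^\top\vx:\vA\vx=\vb,\ \vzero\le\vx\le\vu\}$ has a solution $\hat\vx$, where $\vc,\vu\ne\vzero$. For $0<\epsilon\le1/2$, at most $N\log_2^2(1/\epsilon)$ steps produce a point $\vzero\le\vx^+\le\vu$ with
$$\|\vA\vx^+-\vb\|\le\epsilon\sigma\|\vu\|\quad\text{and}\quad\vc^\top\vx^+\le\vc^\top\hat\vx+3\epsilon\|\vc\|\|\vu\|.$$
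\end{theorem}
\begin{proof}
If $(\vx,\vy)\in\cZ(\vb',\vc')$, then also $(\vx,\vzero)\in\cZ(\vb',\vzero)$. By Lemma \ref{lm:ex}, $\vy$ can therefore be replaced by a multiplier of norm at most $\|\vc'\|/\sigma$. In particular, $(\vb,\vc;\vzero,\vzero;\|\vu\|,\|\vc\|/\sigma)$ is a valid input. Run $\sP_j$ on it, where $j$ is the least index with $\eta_j\le\epsilon$; then $2^j\le\log_2(1/\epsilon)$. The output satisfies the first bound and $\|\vc^+-\vc\|\le\epsilon\|\vc\|$. By the same observation, $(\vx^+,\tilde\vy)\in\cZ(\vA\vx^+,\vc^+)$ for some $\tilde\vy$ with $\|\tilde\vy\|\le2\|\vc\|/\sigma$. Since $\vA^\top\tilde\vy-\vc^+$ is normal to the box at $\vx^+$,
$$\langle\vc^+,\vx^+-\hat\vx\rangle\le\langle\tilde\vy,\vA\vx^+-\vb\rangle\le2\epsilon\|\vc\|\|\vu\|.$$
Adding $\langle\vc-\vc^+,\vx^+-\hat\vx\rangle\le\epsilon\|\vc\|\|\vu\|$ completes the proof.
\end{proof}

\begin{remark}
Let $\zeta$ be the max circuit imbalance of $[\vA\ \ {-\vI}]$ as defined in \cite{CHTV}, and let $\|\vA\|_1\ge1$ be the largest $\ell_1$ norm of a column. The method of \cite{CHTV} takes $O(n^{1.5}m^2\|\vA\|_1^2\zeta^3)$ gradient steps times the cube of a logarithm. Section 3 of that paper shows $\|\vz\|\le m\zeta\|\vA\vz\|$ for a class of vectors that includes those supported on independent columns. Hence $1/\sigma\le m\zeta$, and Theorem \ref{thm:lp} takes $O(n^{0.5}m\|\vA\|_1\zeta)$ steps times the square of a logarithm. Unlike \cite{CHTV}, we do not treat infeasible programs or an unknown condition measure.
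\end{remark}

\section{Sharp Complexity of LBreg}\label{sc:lb}
This section analyzes the unmodified iteration \eqref{LB}. We write $e_k:=\|\vx^{(k)}-\vx^*\|$ and $\Delta_k:=f(\vy^{(k)})-f^*$.

\subsection{Upper bound}
\begin{theorem}[Convergence of LBreg]\label{thm:lb}
Let $0<h<2/L$, and put
$$\gamma:=\alpha h\sigma^2\Big(1-\frac{hL}{2}\Big),\qquad K:=\frac{4\alpha(2+\ln s)}{\gamma\mu}.$$
For every $\vy^{(0)}$ and every $k\ge0$,
\begin{equation}\label{lbrate}
\frac{e_k^2}{2\alpha}\le\Delta_k\le(1-\gamma)^{k-K}\Delta_0.
\end{equation}
Moreover, $\dist^2(\vy^{(k+1)},\cY^*)\le(1-2\gamma)\dist^2(\vy^{(k)},\cY^*)$ whenever $e_k<\mu$.
\end{theorem}
\begin{proof}
Write $\vA^\top\vy^{(k)}=\vxi+\vx^{(k)}/\alpha$ with $\vxi\in\partial\|\vx^{(k)}\|_1$, and let $\cM$ be the set of missed signs of $\vx^{(k)}$. From $\vb=\vA\vx^*$ and the strong duality $f^*=-\phi(\vx^*)$, we obtain
$$\Delta_k=\frac{e_k^2}{2\alpha}+G_k,\qquad G_k:=\sum_{i\in\cM}(|x_i^*|-\xi_ix_i^*).$$
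By \eqref{ebx}, $0\le G_k\le2\|\vx^*_\cM\|_1\le2\min\{e_k^2/\mu,\sqrt s\,e_k\}$, and $G_k>0$ forces $e_k\ge\mu$. With $\vc=\vzero$, \eqref{ebx} also gives
\begin{equation}\label{key}
\|\nabla f(\vy^{(k)})\|^2=\|\vA(\vx^{(k)}-\vx^*)\|^2\ge\sigma^2e_k^2 .
\end{equation}
Since $\nabla f$ is $L$-Lipschitz, $\Delta_k-\Delta_{k+1}\ge h(1-hL/2)\|\nabla f(\vy^{(k)})\|^2\ge(\gamma/\alpha)e_k^2$.

Call iteration $k$ \emph{slow} if $G_k>\Delta_k/2$. If it is not slow, then $e_k^2\ge\alpha\Delta_k$ and so $\Delta_{k+1}\le(1-\gamma)\Delta_k$. We count the slow iterations in the manner of \cite{ORXYY}. For a slow $k$, the bounds on $G_k$ give
$$e_k^2\ge\psi(\Delta_k),\qquad\psi(t):=\max\Big\{\mu^2,\ \frac{\mu t}{4},\ \frac{t^2}{16s}\Big\}.$$
As $\psi$ is nondecreasing, $\int_{\Delta_{k+1}}^{\Delta_k}dt/\psi(t)\ge\gamma/\alpha$. These intervals do not overlap. Splitting at $4\mu$ and $4s\mu$ gives
$$\int_0^\infty\frac{dt}{\psi(t)}\le\frac4\mu+\frac{4\ln s}{\mu}+\frac4\mu .$$
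So at most $K$ iterations are slow, and \eqref{lbrate} follows.

For any $\vy'\in\cY^*$, \eqref{mono} gives $\langle\vy^{(k)}-\vy',\nabla f(\vy^{(k)})\rangle\ge e_k^2/\alpha$, while $\|\nabla f(\vy^{(k)})\|^2\le Le_k^2/\alpha$. Hence
\begin{equation}\label{fejer}
\|\vy^{(k+1)}-\vy'\|^2\le\|\vy^{(k)}-\vy'\|^2-h(2-hL)e_k^2/\alpha.
\end{equation}
If $e_k<\mu$, then \eqref{eby} gives $e_k\ge\alpha\sigma\dist(\vy^{(k)},\cY^*)$. Taking $\vy'$ to be the projection of $\vy^{(k)}$ onto $\cY^*$ proves the last claim.
\end{proof}

\begin{remark}
For $h=1/L$ we have $\gamma=1/(2\kappa)$. The factor $1-1/(2\kappa)$ in \eqref{lbrate} should be compared with $1-1/(\kappa\rho)^2$ in \cite{LY} and $1-1/(\kappa\rho)$ in \cite{ZY}. If $\vy^{(0)}=\vzero$, then $2\alpha\Delta_0=2\alpha\phi(\vx^*)\le\rho\|\vx^*\|^2$. Together with $\ln\rho\le2\alpha/\mu$, this gives \eqref{intro3} for $\epsilon\le\|\vx^*\|$.
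\end{remark}

\subsection{Lower bound}
In the next example, the support of $\vx^{(k)}$ has to advance through a tree one level at a time.

\begin{theorem}[Sharpness]\label{thm:tight}
Let $\alpha,\mu>0$ and $\Lambda\ge12$, and let $r\ge1$ be an integer. There is an instance of \eqref{P} with $\|\vA\|^2=\Lambda$ and $\Lambda/3\le\kappa\le6\Lambda$, whose solution has $s=3\cdot2^r-2$ nonzero entries, all equal to $\mu$, with the following property. For every $0<h<2/L$, LBreg started from $\vy^{(0)}=\vzero$ satisfies
$$e_k\ge\mu\,(1-3\alpha h)^{\max\{k-K',0\}},\qquad K':=\Big\lfloor\frac{r+1}{3h\mu}\Big\rfloor.$$
\end{theorem}
\begin{proof}
Take the rooted tree whose leaves all have depth $r$ and whose other vertices all have degree $3$. It has $s$ vertices. Its adjacency matrix has norm at most $2\sqrt2$, as one sees by summing $2|z_vz_w|\le z_v^2/\sqrt2+\sqrt2z_w^2$ over all parents $v$ and children $w$. Let $\vQ$ be $3\vI$ minus this matrix. Its eigenvalues lie in $[1/6,6]$, and the least one is at most $3$. Put $\vA=\diag(\vQ^{1/2},\sqrt\Lambda)$, $\vx^*=(\mu\vone,0)$, and $\vb=\vA\vx^*$. As $\vA$ is nonsingular, $\vx^*$ solves \eqref{P} and $\sigma^2=\lambda_{\min}(\vQ)$. This gives the bounds on $\kappa$.

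Let $\vp^{(k)}=\vA^\top\vy^{(k)}$. Its last coordinate stays zero, and at a vertex $v$,
\begin{equation}\label{tree}
p_v^{(k+1)}=p_v^{(k)}+h\Big((3-\deg v)\mu+\sum_{w\sim v}x_w^{(k)}-3x_v^{(k)}\Big).
\end{equation}
Note that $3\alpha h<1$. We claim that $p_v^{(k)}\ge0$ and $0\le x_v^{(k)}\le\mu$ for all $v$ and $k$. If this holds at $k$, then
$$p_v^{(k)}-3hx_v^{(k)}\le p_v^{(k+1)}\le p_v^{(k)}+3h(\mu-x_v^{(k)}).$$
The left side is nonnegative because $x_v^{(k)}\le\alpha p_v^{(k)}$. Since $\shrink$ is nondecreasing and $1$-Lipschitz, the right inequality gives
\begin{equation}\label{slow}
\mu-x_v^{(k+1)}\ge(1-3\alpha h)(\mu-x_v^{(k)})\ge0,
\end{equation}
which proves the claim.

Let $d(v)=r-\mathrm{depth}(v)$. We show by induction that $p_v^{(k)}\le\max\{3h\mu k-d(v),0\}$. If $3h\mu k\ge d(v)$, the bound passes to $k+1$ because $p_v$ grows by at most $3h\mu$. Otherwise $v$ is not a leaf, $p_v^{(k)}=0$, and every neighbor $w$ has $p_w^{(k)}\le1$ and hence $x_w^{(k)}=0$. Then \eqref{tree} gives $p_v^{(k+1)}=0$.

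At the root $v$, it follows that $p_v^{(k)}\le1$ and $x_v^{(k)}=0$ for $k\le K'$. From then on we apply \eqref{slow}.
\end{proof}

\begin{remark}
Since $h<2/(\alpha\Lambda)$, accuracy $\epsilon<\mu$ requires $\Omega(\kappa[\frac{\alpha}{\mu}\log(2s)+\log\frac{\mu}{\epsilon}])$ iterations on this instance. For $\epsilon\le\mu/\sqrt s$ we have $\log(\|\vx^*\|/\epsilon)\le2\log(\mu/\epsilon)$, so this matches \eqref{intro3}.
\end{remark}

\subsection{Restricted isometry property}
The constant $\sigma$ involves sets of up to $m$ columns and can be very small even for a good sensing matrix. For sparse solutions, it can be removed from Theorem \ref{thm:lb}. Let $\delta_{2s}$ be the least $\delta$ such that $\big|\|\vA\vv\|^2-\|\vv\|^2\big|\le\delta\|\vv\|^2$ for all $2s$-sparse $\vv$.

\begin{theorem}[RIP condition for fast convergence]\label{thm:rip}
Let $\vb=\vA\vx^0$, where $\vx^0$ has $s\ge1$ nonzero entries. Assume $\delta_{2s}\le1/2$, $\alpha\ge10\|\vx^0\|_\infty$, $0<h<2/L$, and $\vy^{(0)}=\vzero$. Then $\vx^*=\vx^0$, and \eqref{lbrate} holds with $\sigma^2$ replaced by $1/756$ in the definition of $\gamma$. In particular, for $h=1/L$, \eqref{intro3} holds with $\|\vA\|^2$ in place of $\kappa$.
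\end{theorem}

These assumptions cover those of the exact recovery result \cite[Theorem 2]{LY}. The proof is in the Appendix.

\section*{Appendix}
\begin{proof}[Proof of Theorem \ref{thm:rip}]
By \cite[Theorem 6.13 and its proof]{FR}, if $\delta=\delta_{2s}<4/\sqrt{41}$, then every $\vv$ and every index set $\cJ$ with $|\cJ|\le s$ satisfy
$$\big(\sqrt{1-\delta^2}-\delta/4\big)\|\vv_\cJ\|\le\delta\|\vv_{\cJ^c}\|_1/\sqrt s+\sqrt{1+\delta}\,\|\vA\vv\|.$$
For $\delta\le1/2$, this gives
\begin{equation}\label{rnsp}
\|\vv_\cJ\|\le0.68\,\|\vv_{\cJ^c}\|_1/\sqrt s+1.66\,\|\vA\vv\|.
\end{equation}
Let $\cS=\supp(\vx^0)$. Expanding $\phi$ as in the proof of \cite[Theorem 1]{LY}, and then using $\|\vv_\cS\|_1\le\sqrt s\|\vv_\cS\|$ and \eqref{rnsp}, we get for every $\vv$
\begin{equation}\label{sharp}
\phi(\vx^0+\vv)-\phi(\vx^0)\ge\|\vv_{\cS^c}\|_1-1.1\|\vv_\cS\|_1\ge\tfrac14\|\vv_{\cS^c}\|_1-2\sqrt s\,\|\vA\vv\|.
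\end{equation}
So $\vx^0$ minimizes $\phi(\vx)+2\sqrt s\|\vA\vx-\vb\|$. Hence $\vx^0=\vx^*$, and the optimality condition provides $\vy^*\in\cY^*$ with $\|\vy^*\|\le2\sqrt s$. By \eqref{fejer}, $\|\vy^{(k)}\|\le2\|\vy^*\|\le4\sqrt s$ for all $k$.

Now let $\vv=\vx^{(k)}-\vx^*$. Since $\vA^\top\vy^{(k)}\in\partial\phi(\vx^{(k)})$, we have $\phi(\vx^{(k)})-\phi(\vx^*)\le\langle\vy^{(k)},\vA\vv\rangle\le4\sqrt s\|\vA\vv\|$. With \eqref{sharp}, this yields $\|\vv_{\cS^c}\|_1\le24\sqrt s\|\vA\vv\|$. Let $\cJ$ index the $s$ largest entries of $\vv$ in magnitude. Then $\|\vv_{\cJ^c}\|_1\le24\sqrt s\|\vA\vv\|$, and \eqref{rnsp} gives $\|\vv_\cJ\|\le18\|\vA\vv\|$. Since $\|\vv_{\cJ^c}\|_\infty\le\|\vv_\cJ\|/\sqrt s$,
$$\|\vv\|^2\le\|\vv_\cJ\|^2+\|\vv_{\cJ^c}\|_\infty\|\vv_{\cJ^c}\|_1\le(18^2+18\cdot24)\|\vA\vv\|^2=756\,\|\vA\vv\|^2.$$
This replaces \eqref{key}, the only place where $\sigma$ enters the proof of \eqref{lbrate}.
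\end{proof}

\end{document}
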